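\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoremA}{Theorem}
\newtheorem{conjectureA}{Conjecture}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\renewcommand{\theconjectureA}{\Alph{conjectureA}}
\numberwithin{proposition}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sqf}{sf}
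\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}

\title[Quadratic fields of $3$-rank at least three]{On the number of quadratic fields with class group of $3$-rank at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count quadratic fields of absolute discriminant at most $X$ whose class group has large $3$-rank. We show that $\gg X^{1/3-\epsilon}$ real quadratic fields, and as many imaginary ones, have $3$-rank at least three. The previous exponents were $1/15$ and $1/5$ respectively. We also show that $\gg X^{2/3-\epsilon}$ real quadratic fields have $3$-rank at least two, which doubles the exponent of Luca and Pacelli. Both results are unconditional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a quadratic field with discriminant $D_K$ and class group $\Cl(K)$. Its $3$-rank is
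\[ r_3(K) = \dim_{\F_3} \Cl(K)[3]. \]
By class field theory, there are exactly $(3^{r_3(K)}-1)/2$ cubic fields of discriminant $D_K$ up to isomorphism. For $r \geq 1$, we consider the counting functions
\[ \cN_r^{\pm}(X) = \#\{ K : 0 < \pm D_K \leq X, \ r_3(K) \geq r \}. \]
The heuristics of Cohen and Lenstra \cite{CL} predict that every rank occurs with positive density.

\begin{conjectureA}[Cohen--Lenstra] \label{conj:CL}
For each $r \geq 1$ there are constants $c_r^{\pm} > 0$ with $\cN_r^{\pm}(X) \sim c_r^{\pm} X$ as $X \to \infty$.
\end{conjectureA}

Lower bounds come from the equation
\begin{equation} \label{eq:Mordell}
y^2 = 4x^3 + d,
\end{equation}
whose coprime solutions give ideals of $\Q(\sqrt{d})$ with principal cube. For $r=1$, Heath-Brown \cite{HB} refined the work of Soundararajan \cite{So} on a variant of \eqref{eq:Mordell} and obtained $\cN_1^{\pm}(X) \gg_\epsilon X^{9/10-\epsilon}$. For $r=2$, one has the following result \cite{LP}.

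\begin{theoremA}[Luca--Pacelli] \label{thm:LP}
One has $\cN_2^{\pm}(X) \gg X^{1/3}$.
\end{theoremA}

In the imaginary case, Yu \cite{Yu} raised the exponent to $1/2-\epsilon$, and the bound $\cN_2^-(X) \gg X^{2/3}$ is given by Lee, Lee and Yoo \cite{LLY}. The latter work rests on the case of Scholz's reflection theorem in which the imaginary field has the larger rank, so it does not extend to real fields.

For $r \geq 3$, the first infinite families were found by Craig \cite{Cr1}, \cite{Cr2}, who constructed values of $d$ for which \eqref{eq:Mordell} has several solutions (see also Diaz y Diaz \cite{Di}). Gillibert and Levin \cite{GL} showed how to count such fields by specializing rational torsion on the Jacobian of a hyperelliptic curve. Levin, Yan and Wiljanen \cite{LYW} produced suitable curves, and the best bounds that we know were deduced from them by Kulkarni and Levin \cite{KL}.

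\begin{theoremA}[Kulkarni--Levin] \label{thm:KL}
One has
\[ \cN_3^-(X) \gg \frac{X^{1/5}}{(\log X)^2}, \qquad \cN_3^+(X) \geq \cN_4^+(X) \gg \frac{X^{1/15}}{(\log X)^2}. \]
\end{theoremA}

In this method a curve of genus $g$ yields the exponent $1/(g+1)$, and the Weil pairing shows that $g \geq r$ if the Jacobian has $r$ independent rational points of order $3$. The limit of the method is therefore $1/4$ for $r=3$ and $1/3$ for $r=2$. Our two results go past these limits.

\begin{theorem} \label{thm:three}
For every $\epsilon > 0$ and all sufficiently large $X$, we have
\[ \cN_3^{+}(X) \gg_\epsilon X^{1/3-\epsilon} \qquad \text{and} \qquad \cN_3^{-}(X) \gg_\epsilon X^{1/3-\epsilon}. \]
\end{theorem}

\begin{theorem} \label{thm:two}
For every $\epsilon > 0$ and all sufficiently large $X$, we have
\[ \cN_2^{+}(X) \gg_\epsilon X^{2/3-\epsilon}. \]
\end{theorem}

Koch and Venkov \cite{KV} proved that an imaginary quadratic field of $3$-rank at least three has an infinite $3$-class field tower. Theorem~\ref{thm:three} thus provides $\gg_\epsilon X^{1/3-\epsilon}$ such fields with $|D_K| \leq X$.

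Both bounds remain far from the order of magnitude in Conjecture~\ref{conj:CL}. In each proof, the main difficulty is to show that a family with several parameters does not produce the same field too often. A pointwise bound $\#\Cl(K)[3] \ll_\epsilon |D_K|^\epsilon$ would help with this step. Such a bound has been announced by Alp\"oge (see \cite[Section~7]{Ki}), but we know of no written proof and do not use it.

Scholz's theorem \cite{Sc} gives $r_3(\Q(\sqrt{-3D})) \geq r_3(\Q(\sqrt{D}))$ for every nonsquare $D>0$, so that $\cN_r^-(3X) \geq \cN_r^+(X)$. From now on we only need to construct real fields.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains a criterion for large $3$-rank and some counting lemmas. In Section~\ref{sec:family} we construct a family of binary octic forms whose values give three independent solutions of \eqref{eq:Mordell}. All these forms are divisible by $m^2+3n^2$. This common factor is what drives the proof of Theorem~\ref{thm:three} in Section~\ref{sec:three}: the field almost determines the point $(m,n)$, and two different forms rarely take values in the same square class at the same point. In Section~\ref{sec:two} we prove Theorem~\ref{thm:two} by counting collinear triples of integral points on \eqref{eq:Mordell}.

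The passage from solutions to fields through the Cauchy--Schwarz inequality follows \cite{So} and \cite{HB}. Telling square classes apart by their large divisors is an idea of Stewart and Top \cite{ST}.

\section{Preliminaries} \label{sec:prelim}

We write $\zeta = (-1+\sqrt{-3})/2$, and $N$ and $\Tr$ for the norm and trace on $\Z[\zeta]$. The number of prime factors of $R$ is $\omega(R)$, and $\ord_p 0 = \infty$. The height of a fraction $m/n$ in lowest terms is $\max\{|m|,|n|\}$. The number $\epsilon > 0$ is small, implied constants may depend on it, and the parameters $H$ and $T$ are large.

\subsection{A criterion for large $3$-rank}

To a solution $(x,y) \in \Z^2$ of \eqref{eq:Mordell} we attach the algebraic integer $\alpha = (y+\sqrt{d})/2$, which has norm $x^3$. The next lemma is a form of the Kummer theory behind Scholz's theorem.

\begin{lemma} \label{lem:criterion}
Let $d<0$ be an integer such that $-3d$ is not a square, and let $F = \Q(\sqrt{d})$. For $1 \leq h \leq r$, let $(x_h,y_h) \in \Z^2$ be a solution of \eqref{eq:Mordell}, with attached element $\alpha_h$. Suppose that
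\begin{enumerate}
\item[(i)] if $\ord_p d = 2\ord_p y_h$ for a prime $p$ and some $h$, then $3 \mid \ord_p d$,
\item[(ii)] $\ord_3 d \geq 2\ord_3 y_h + 4$ for every $h$,
\item[(iii)] $\alpha_1, \ldots, \alpha_r$ are independent in $F^\times/F^{\times 3}$.
\end{enumerate}
Then the real quadratic field $K = \Q(\sqrt{-3d})$ satisfies $r_3(K) \geq r$.
\end{lemma}

\begin{proof}
Fix $h$ and drop it from the notation. Let $v$ be the normalized valuation at a prime $\mathfrak{p}$ of $F$. We have $v(\alpha)+v(\bar\alpha) = 3v(x)$, so $3 \mid v(\alpha)$ if $v(\alpha) = v(\bar\alpha)$. Otherwise the smaller of the two valuations equals both $v(\alpha+\bar\alpha) = v(y)$ and $v(\alpha-\bar\alpha) = v(\sqrt{d})$. By (i) it is a multiple of $3$, and again $3 \mid v(\alpha)$. If $\mathfrak{p} \mid 3$, then (ii) gives $\alpha/\bar\alpha \equiv 1 \bmod 9$ in $F_\mathfrak{p}$. Hence $\alpha^2 = x^3\alpha/\bar\alpha$ is a cube in $F_\mathfrak{p}$, and so is $\alpha$.

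Let $L = F(\zeta)$ and $L' = L(\alpha_1^{1/3}, \ldots, \alpha_r^{1/3})$. We have shown that $L'/L$ is unramified, and its group is $(\Z/3\Z)^r$ by (iii). The generator of $\Gal(L/K)$ sends $\zeta$ to $\zeta^{-1}$ and $\alpha_h$ to $x_h^3\alpha_h^{-1}$. By Kummer theory, $L'/K$ is Galois with group $(\Z/3\Z)^r \times \Z/2\Z$. Its ramification indices are at most $2$, so its subextension with group $(\Z/3\Z)^r$ is unramified at all places.
\end{proof}

\subsection{Square classes of values of binary forms}

Let $F \in \Z[m,n]$ be a form of even degree and let $s = m/n \in \Q$ with $F(m,n) \neq 0$. We denote by $\sqf_F(s)$ the square-free integer in the class of $F(m,n)$ modulo squares. The following estimate is an application of the larger sieve of Gallagher \cite{Ga}.

\begin{lemma} \label{lem:sieve}
Fix $A>0$. Let $F \in \Z[m,n]$ be a form of degree $2$ or $6$, with nonzero discriminant and with coefficients at most $H^A$ in absolute value. Suppose that $F$ does not vanish identically modulo any prime $p \geq 5$. For every square-free integer $e$, the number of $s \in \Q$ of height at most $H$ with $\sqf_F(s) = e$ is
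\[ \ll_A H^\epsilon \left( H |e|^{-1/2} + 1 \right). \]
\end{lemma}

\begin{proof}
We may assume that $e \ll H^{A+6}$. Put $e' = |e|/\gcd(e,6)$ and write each $s$ as $m/n$ in lowest terms. Modulo a prime dividing $e'$, the point $(m:n)$ is one of at most six roots of $F$. Our set therefore splits into $6^{\omega(e')} \ll H^{\epsilon/2}$ classes, such that $e' \mid mn'-m'n$ for any two members $m/n$, $m'/n'$ of the same class.

Consider a class with $Z \geq 1$ members, and put $\Delta = 6|e \disc F|$ and $B = 2+2H^2/e'$. The integer $eF(m,n)$ is a square. For $p \nmid \Delta$, Weil's bound shows that this confines $(m:n)$ to a set of $\nu(p) = p/2 + O(p^{1/2})$ points of $\mathbb{P}^1(\F_p)$. Thus $p$ divides $(mn'-m'n)/e'$ for at least $Z^2/\nu(p) - Z$ ordered pairs of distinct members. These quotients are nonzero integers of absolute value at most $B$, so for every $Q$ we get
\[ \sum_{p \leq Q, \ p \nmid \Delta} \left( \frac{Z^2}{\nu(p)} - Z \right) \log p \leq Z^2 \log B. \]
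Mertens' estimate gives
\[ \sum_{p \leq Q, \ p \nmid \Delta} \frac{\log p}{\nu(p)} \geq 2\log Q - 2\log\log\Delta - O(1). \]
This exceeds $1+\log B$ when $Q$ is a large constant multiple of $B^{1/2}\log\Delta$. For that choice, $Z \leq \sum_{p \leq Q} \log p \ll B^{1/2}\log H$.
\end{proof}

\subsection{Further counting lemmas}

The next statement is a classical consequence of Vinogradov's method. It is also a case of complexity one of the theorem of Green and Tao \cite{GT}.

\begin{proposition} \label{prop:primes}
Fix nonzero integers $c_1, \ldots, c_4$ with sum zero, integers $M \geq 1$ and $a_1, \ldots, a_4$, and $\delta>0$. Suppose that for every prime $\ell \mid M$ the equation $\sum c_iz_i = 0$ has a solution in $\ell$-adic units with $z_i \equiv a_i \bmod M\Z_\ell$. Then it has $\gg T^3(\log T)^{-4}$ solutions in primes $z_i \in [T,(1+\delta)T]$ with $z_i \equiv a_i \bmod M$.
\end{proposition}

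The last two lemmas of this section are only used for Theorem~\ref{thm:two}.

\begin{lemma} \label{lem:binary}
Fix $A>0$, and let $a,b$ be nonzero integers with $|a|,|b| \leq T^A$. The equation $u^2-av^2 = b$ has $O_A(T^\epsilon)$ integer solutions with $|u|,|v| \leq T^A$.
\end{lemma}

\begin{proof}
If $a$ is a square, this follows from the divisor bound. Otherwise $u+v\sqrt{a}$ generates one of the $O(T^{\epsilon/2})$ ideals of norm $|b|$ of $\Q(\sqrt{a})$. Each ideal has $O(\log T)$ generators of this size, since a real quadratic unit greater than $1$ is at least $(1+\sqrt5)/2$.
\end{proof}

\begin{lemma} \label{lem:largesquare}
There are $O(T^{47/12})$ pairs of integers $x \ll T^2$, $y \ll T^3$ for which $y^2-4x^3$ is nonzero and divisible by the square of a prime $p > T^{5/4}$.
\end{lemma}

\begin{proof}
There are $O(T^3)$ pairs with $x=0$. If $x \neq 0$ and $p \mid x$, then $x$ leaves $O(1)$ choices for $p$, and $p \mid y$. This accounts for $O(T^{15/4})$ pairs.

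Suppose now that $p \nmid x$. The polynomial $Z^3-3xZ-y$ has discriminant $-27(y^2-4x^3)$, and its roots are $O(T)$. If it is reducible, then $x$ and an integer root determine $y$, which gives $O(T^3)$ pairs. Otherwise a root $\theta$ generates a cubic field $L$. The polynomial has a simple root in $\F_p$, so $p$ is not totally ramified in $L$ and $p^2 \nmid D_L$. Hence $p$ divides the index of $\Z[\theta]$, and $D_L \ll T^6/p^2 \ll T^{7/2}$.

The integers of $L$ with trace zero form a plane lattice of covolume $\asymp |D_L|^{1/2}$. Its nonzero elements generate $L$, so they have length $\gg |D_L|^{1/6}$. Each $L$ thus contains $O(T|D_L|^{-1/6} + T^2|D_L|^{-1/2})$ possible elements $\theta$. By the theorem of Davenport and Heilbronn \cite{DH}, there are $O(Y)$ cubic fields with $|D_L| \leq Y$. Summing over $L$ gives $O(T^{47/12}+T^{15/4})$.
\end{proof}

\section{A family of binary octic forms} \label{sec:family}

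\subsection{Six points on a Mordell curve}

The formulas below describe the differences of four points on a curve \eqref{eq:Mordell}. These differences form four collinear triples, and the parameters $t_i$ are proportional to the slopes of the four lines. We verify everything directly.

We work over a field of characteristic zero. Let $\bt = (t_1,\ldots,t_4)$ have nonzero entries with sum zero, and let $\sigma_3$, $\sigma_4$ be its elementary symmetric functions of degrees $3$ and $4$. Consider a point $(k:a:b)$ on the conic
\[ \Gamma_\bt : \quad a^2+ab+b^2 = \sigma_4k^2. \]
For distinct $i,j \in \{1,2,3,4\}$, define $q_{ij} = q_{ji}$ by
\[ q_{12} = q_{34} = a, \qquad q_{13} = q_{24} = b, \qquad q_{14} = q_{23} = -a-b, \]
and put
\[ x_{ij} = q_{ij} - kt_it_j, \qquad u_i = k\left( \frac{2\sigma_4}{t_i} - \sigma_3 \right) - \sum_{j \neq i} t_jq_{ij}, \qquad y_{ij} = 2t_ix_{ij}+u_i. \]

\begin{lemma} \label{lem:identity}
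We have $y_{ji} = -y_{ij}$, and the quantity
\begin{equation} \label{eq:G}
G = ky_{ij}^2 - 4x_{ij}^3
\end{equation}
does not depend on the pair $(i,j)$.
\end{lemma}

\begin{proof}
For each $i$, the three numbers $q_{ij}$ have sum zero and second symmetric function $-\sigma_4k^2$, so the construction is symmetric in the four indices. Since $\sigma_3 = (t_1+t_2)(t_3t_4-t_1t_2)$, we find
\[ u_1+u_2 = 2kt_1t_2(t_1+t_2) - 2(t_1+t_2)a = -2(t_1+t_2)x_{12}, \]
which says that $y_{21} = -y_{12}$.

Let $\rho = t_2t_3+t_2t_4+t_3t_4$, so that $\sigma_3 = t_1\rho + \sigma_4/t_1$. The numbers $x_{12}$, $x_{13}$, $x_{14}$ have sum $kt_1^2$ and second symmetric function
\[ -\sigma_4k^2 + kt_1\sum_{j \neq 1} t_jq_{1j} + k^2t_1^2\rho = -kt_1u_1. \]
It follows that the polynomial $k(2t_1Z+u_1)^2 - 4Z^3 + 4\prod_{j \neq 1}(Z-x_{1j})$ is constant. Hence \eqref{eq:G} is independent of $j$ when $i$ is fixed. It is also symmetric in $i$ and $j$.
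\end{proof}

With $d = k^3G$, each pair $(kx_{ij},k^2y_{ij})$ is therefore a solution of \eqref{eq:Mordell}, with attached element
\begin{equation} \label{eq:alpha}
\alpha_{ij} = \frac{k^2y_{ij}+\sqrt{d}}{2}.
\end{equation}
Multiplying $(k,a,b)$ by $\lambda$ multiplies $d$ by $\lambda^6$, and $k^2y_{ij}$ and $\alpha_{ij}$ by $\lambda^3$.

Suppose next that $\sigma_4 = N\pi$, where $\pi$ lies in the tensor product of $\Z[\zeta]$ with the base field. We set
\begin{equation} \label{eq:param}
k = m^2+3n^2, \qquad a-b\zeta = \pi\,(m+n\sqrt{-3})^2.
\end{equation}
The quadratic forms $k,a,b$ are linearly independent, so \eqref{eq:param} is an isomorphism $\mathbb{P}^1 \to \Gamma_\bt$. The $x_{ij}$ and $y_{ij}$ become quadratic forms in $(m,n)$, and $G$ becomes a sextic form. Their coefficients are integers when $\bt \in \Z^4$ and $\pi \in \Z[\zeta]$. The octic form mentioned in the introduction is $kG$.

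Each $q_{ij}$ has the shape
\[ \frac{\bar\eta\bar\pi(m-n\sqrt{-3})^2 - \eta\pi(m+n\sqrt{-3})^2}{\sqrt{-3}} \]
for a cube root of unity $\eta$. Evaluating at the zero $(\sqrt{-3},1)$ of $k$ gives
\begin{equation} \label{eq:atroot}
x_{ij}(\sqrt{-3},1) = -4\eta\sqrt{-3}\,\pi, \qquad G(\sqrt{-3},1) = 256\,(\sqrt{-3}\,\pi)^3.
\end{equation}
In particular $k$ is coprime to $G$ and to every $x_{ij}$. If $G$ has no repeated root, then \eqref{eq:G} shows that $x_{ij}$ is also coprime to $y_{ij}$ and to $G$.

\subsection{Two special members}

All the local conditions that we need will be met close to one of the vectors
\[ \bc = (18,9,-13,-14), \qquad \bc' = (1,9,-5,-5). \]

\begin{lemma} \label{lem:c}
The conic $\Gamma_\bc$ has a rational point at which $G$ has a simple zero, while $k$ and all the $y_{ij}$ are nonzero.
\end{lemma}

\begin{proof}
Here $\sigma_3 = 540$ and $\sigma_4 = 29484 = N(198+90\zeta)$. With $\pi = 198+90\zeta$ we get
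\[ a = 198(m^2-3n^2)+36mn, \qquad b = -90(m^2-3n^2)-612mn, \]
and then
\[ x_{12} = 36(m^2+mn-30n^2), \qquad y_{12} = -216(2m^2-5mn+80n^2). \]
Thus $G \equiv -32 \cdot 6^6\,m^5n \bmod n^2$. At $(m,n) = (1,0)$ we have $k=1$ and
\[ (x_{12},x_{13},x_{14},x_{23},x_{24},x_{34}) = (36,144,144,9,36,16), \]
so that $y_{ij}^2 = 4x_{ij}^3 \neq 0$.
\end{proof}

For the rest of this section we take $\bt = \bc'$ and $\pi = -15\zeta$. Writing $k' = m^2-3n^2$, we have $a = 60mn$ and $b = 15k'-30mn$, so that
\begin{equation} \label{eq:sixforms}
\begin{aligned}
x_{12} &= 60mn-9k, & x_{13} &= -30mn+15k'+5k, & x_{14} &= -30mn-15k'+5k, \\
x_{34} &= 60mn-25k, & x_{24} &= -30mn+15k'+45k, & x_{23} &= -30mn-15k'+45k.
\end{aligned}
\end{equation}
Moreover $\sigma_3 = 160$ and $y_{34} = 4a+8b = 120k'$, which gives
\[ G = 100\left( 144\,kk'^2 + 5(5k-12mn)^3 \right). \]

\begin{lemma} \label{lem:irreducible}
For $\bt = \bc'$, the form $G$ is irreducible modulo $17$.
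\end{lemma}

\begin{proof}
The coefficient of $m^6$ is $76900$, which is prime to $17$. Let $(s,1)$ be a zero of $G$ over $\bar{\F}_{17}$. Then $k \neq 0$ there, and we put $z = 5-12s/k$. As $k'^2 = k^2-12s^2$, we obtain
\[ -5z^3 = (12k'/k)^2 = 144-12(5-z)^2. \]
So $z$ is a root of $5Z^3-12Z^2+120Z-156$, and one checks that this cubic has no root in $\F_{17}$. Hence $z$ has degree $3$. The norm of $-5z$ is $-3900 \equiv 10$, which is not a square modulo $17$. Since $-5z$ is a square in $\F_{17}(s)$, the element $s$ has degree $6$.
\end{proof}

The equation $w^2 = k(s,1)G(s,1)$ therefore defines a hyperelliptic curve $C$ of genus $3$. On this curve $\sqrt{d} = kw$, and \eqref{eq:alpha} defines rational functions $\alpha_{ij}$.

\begin{proposition} \label{prop:genus3}
The divisors of the functions $\alpha_{ij}$ on $C$ are divisible by $3$. The classes of the divisors $\frac13\dv\alpha_{ij}$ span a subspace of dimension at least $3$ of the $3$-torsion of the Jacobian.
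\end{proposition}

\begin{proof}
Let $\iota$ be the hyperelliptic involution, $D_\infty$ the polar divisor of $s$, and $W_1$, $W_2$ the Weierstrass points where $k$ vanishes. We have
\[ \iota^*\alpha_{ij} = -\alpha_{ji}, \qquad \alpha_{ij} \cdot \iota^*\alpha_{ij} = k^3x_{ij}^3, \qquad \alpha_{ij}-\iota^*\alpha_{ij} = kw. \]
At $W_1$ and $W_2$, the function $kw$ has order $3$ and $k^2$ has order $4$, so $\alpha_{ij}$ has order $3$. At the two points at infinity $\alpha_{ij}$ has poles of order at most $6$. The order is exactly $6$ because $k^3x_{ij}^3$ has degree $12$ in $s$, by \eqref{eq:sixforms}. Above a root of $x_{ij}$ we have $kw \neq 0$, so exactly one of the two points there is a zero of $\alpha_{ij}$. Altogether
\[ \dv\alpha_{ij} = 3(W_1+W_2+D_{ij}-2D_\infty), \]
where $D_{ij}$ is effective of degree $2$, lies above the roots of $x_{ij}$, and is disjoint from $D_{ji} = \iota D_{ij}$.

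No two of the forms \eqref{eq:sixforms} are proportional, so the twelve divisors $D_{ij}$ are distinct. None of them is a fibre of $s$, so no two are linearly equivalent. We obtain twelve distinct classes, and these cannot lie in a group of order at most $9$.
\end{proof}

We fix three pairs $(i,j)$ whose classes are independent. For any $\bt$, we denote the corresponding quantities by $x_h$, $y_h$, $\alpha_h$ with $h \in \{1,2,3\}$.

\begin{lemma} \label{lem:pattern}
Let $\bt = \bc'$, let $j \in \{1,2,3\}$, and let $\ell \equiv 1 \bmod 3$ be a sufficiently large prime. There is a point of $C(\Q_\ell)$ at which $d,\alpha_1,\alpha_2,\alpha_3$ are units, and $\alpha_h$ is a cube exactly when $h \neq j$.
\end{lemma}

\begin{proof}
For large $\ell$ the curve has good reduction and the three classes stay independent modulo $\ell$. So $\alpha_1,\alpha_2,\alpha_3$ are independent modulo cubes in $\bar{\F}_\ell(C)$. Let $\chi$ be a cubic character of $\F_\ell^\times$. By Weil's bound, $(\chi(\alpha_1),\chi(\alpha_2),\chi(\alpha_3))$ takes each of its $27$ possible values at $\ell/27+O(\ell^{1/2})$ points of $C(\F_\ell)$. Choose a point with the required value, with $s$ finite and $w \neq 0$, and lift it by Hensel's lemma.
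\end{proof}

\section{Proof of Theorem \ref{thm:three}} \label{sec:three}

\subsection{Choosing the forms}

Fix three distinct primes $\ell_1,\ell_2,\ell_3 > 17$ to which Lemma~\ref{lem:pattern} applies, and let
\[ S = \{\infty,2,3,5,17,\ell_1,\ell_2,\ell_3\}. \]
For $v \in S$, we define a condition $(L_v)$ on a vector $\bt$ over $\Q_v$ together with a point of $\Gamma_\bt(\Q_v)$.
\begin{itemize}
\item For $v = \infty$: we have $d<0$.
\item For $v \in \{2,3,5\}$: we have $ky_h \neq 0$ and $\ord_v d \geq 2\ord_v(k^2y_h)+4$ for every $h$.
\item For $v = 17$: the divisor $G=0$ on $\Gamma_\bt$ is a closed point of degree $6$, and $d$ is nonzero with $3 \mid \ord_v d$.
\item For $v = \ell_j$: the number $d$ is a nonzero square with $3 \mid \ord_v d$. For one choice of $\sqrt{d}$, the $\alpha_h$ are nonzero and $\alpha_h$ is a cube exactly when $h \neq j$.
\end{itemize}
These conditions are open, and they are unaffected by scaling $(k,a,b)$. Put $\bc_v = \bc$ for $v \in \{\infty,2,3,5\}$ and $\bc_v = \bc'$ for the other $v \in S$. By Lemmas~\ref{lem:c}, \ref{lem:irreducible} and \ref{lem:pattern}, the condition $(L_v)$ holds at some point of $\Gamma_{\bc_v}(\Q_v)$.

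Let $M$ be a positive integer whose prime factors are exactly the primes in $S$, and let $\delta > 0$. Write $\bc = (c_i)$ and $\bc_v = (c_{v,i})$. We let $\mathcal{T}$ be the set of vectors
\[ \bt = (c_1p_1,\ldots,c_4p_4) \]
with sum zero, where the $p_i$ are distinct primes in $[T,(1+\delta)T]$ such that $p_i \equiv c_{v,i}/c_i \bmod M\Z_v$ for every prime $v \in S$. The numbers $c_{v,i}/c_i$ are $v$-adic units, and only $O(T^2)$ solutions have a repeated prime. So Proposition~\ref{prop:primes} gives
\begin{equation} \label{eq:sizeT}
T^3(\log T)^{-4} \ll \#\mathcal{T} \ll T^3.
\end{equation}
Each $p_i$ is congruent to $1$ modulo $3$. For every $\bt \in \mathcal{T}$ we choose $\pi_i \in \Z[\zeta]$ of norm $p_i$, and we use the parametrization \eqref{eq:param} with
\[ \pi = 18(11+5\zeta)\,\pi_1\pi_2\pi_3\pi_4. \]
We write $G_\bt$ for the resulting sextic form. Its coefficients are $O(T^6)$.

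\begin{lemma} \label{lem:uniform}
One can choose $M$ and $\delta$ independently of $T$ so that the following holds. For each $\bt \in \mathcal{T}$ there are an interval $I \subset [-1/\delta,1/\delta]$ of length $\delta$ and an integer $m_0$, such that all the conditions $(L_v)$ hold at $s = m/n \in \Q$ whenever $s \in I$ and $Ms \equiv m_0 \bmod M^2\Z_v$ for every prime $v \in S$.
\end{lemma}

\begin{proof}
Let $v \in S$ be a prime. The pairs $(\bt,\pi) \in \Z_v^4 \times (\Z[\zeta] \otimes \Z_v)$ with $\sum t_i = 0$ and $N\pi = \sigma_4$ form a compact set. For any pair with $\bt = \bc_v$, the map \eqref{eq:param} is an isomorphism onto $\Gamma_{\bc_v}$. Since $(L_v)$ is open, there are a neighbourhood $U$ of this pair and a ball $B \subset \Q_v$ such that $(L_v)$ holds for $(\bt,\pi) \in U$ and $s \in B$. By compactness, finitely many such $U$ cover all the pairs with $\bt$ close enough to $\bc_v$.

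The same argument applies at $v=\infty$ to the pair $(\bt/T,\pi/T^2)$, because this rescaling divides $d$ by $T^6$. Only finitely many balls occur in total. It remains to take $\delta$ small, to take $M$ divisible by a high power of every prime in $S$, and to use the Chinese remainder theorem.
\end{proof}

We fix such $M$ and $\delta$.

\begin{lemma} \label{lem:forms}
Let $\bt \in \mathcal{T}$. The form $G_\bt$ is irreducible over $\Q$. None of $G_\bt,x_1,x_2,x_3$ vanishes identically modulo a prime $p \geq 5$. There are at most $24$ vectors $\bt' \in \mathcal{T}$ with $\Res(G_\bt,G_{\bt'}) = 0$.
\end{lemma}

\begin{proof}
Irreducibility follows from $(L_{17})$. The norm of $\pi/18$ is the square-free integer $91p_1p_2p_3p_4$, so no rational prime $p \geq 5$ divides $\pi$. The second claim now follows from \eqref{eq:atroot}.

If the resultant vanishes, then the two irreducible forms are proportional, and \eqref{eq:atroot} gives $(\pi/\pi')^3 \in \Q$. Thus $\pi/\pi'$ has the same valuation at the two primes above $p_i$. This forces each $p_i$ to be one of the four primes defining $\bt'$.
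\end{proof}

\subsection{The fields attached to one form}

From now on $H = T^{3/2}$. For $\bt \in \mathcal{T}$ and $s \in \Q$, let
\[ K(\bt,s) = \Q\left( \sqrt{-3k(s,1)G_\bt(s,1)} \right). \]

\begin{proposition} \label{prop:oneform}
For each $\bt \in \mathcal{T}$ there is a set $\mathcal{S}_\bt$ of $\gg H^{2-\epsilon}$ rational numbers of height $O(H)$, such that every $s \in \mathcal{S}_\bt$ has the following properties.
\begin{enumerate}
\item[(a)] Both $\sqf_k(s)$ and $|\sqf_{G_\bt}(s)|$ are at least $H^{2-6\epsilon}$.
\item[(b)] The field $K = K(\bt,s)$ is real quadratic, with $D_K \ll H^{12}$ and $\sqf_k(s) \mid MD_K$.
\item[(c)] We have $r_3(K) \geq 3$.
\end{enumerate}
The implied constants do not depend on $\bt$.
\end{proposition}

\begin{proof}
Let $R = \prod_h \Res(x_h,ky_h)$. By the remark after \eqref{eq:atroot}, this is a nonzero integer, and $|R| \leq H^{O(1)}$. Take $n = Mn'$, where $n' \in (H,2H]$ is a prime with $n' \equiv 1 \bmod M^2$ and $n' \nmid R$. There are $\gg H/\log H$ choices. With $I$ and $m_0$ as in Lemma~\ref{lem:uniform}, consider the integers $m$ such that $m/n \in I$, $m \equiv m_0 \bmod M^2$, $n' \nmid m$ and
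\begin{equation} \label{eq:sifted}
p \nmid (x_1x_2x_3)(m,n) \quad \text{for every prime } p \mid R \text{ with } p \nmid M.
\end{equation}
The primes in \eqref{eq:sifted} are at least $7$ and do not divide $n$. By Lemma~\ref{lem:forms}, each of them excludes at most six residue classes of $m$. By inclusion-exclusion, the number of such $m$ is at least
\[ \delta nM^{-2}\,7^{-\omega(R)} - O(7^{\omega(R)}) \gg H^{1-\epsilon/2}. \]
This gives $\gg H^{2-\epsilon}$ distinct numbers $s = m/n$ of height $O(H)$, all satisfying the conditions $(L_v)$.

By Lemma~\ref{lem:sieve} applied to $k$ and to $G_\bt$, the number of $s$ of height $O(H)$ for which (a) fails is
\[ \ll H^\epsilon \sum_{0<|e|<H^{2-6\epsilon}} H|e|^{-1/2} \ll H^{2-2\epsilon}. \]
We discard these and call the remaining set $\mathcal{S}_\bt$.

Let $s = m/n \in \mathcal{S}_\bt$, evaluate all the forms at $(m,n)$, and let $p \nmid M$ be a prime. Then $p$ does not divide both $x_h$ and $ky_h$. For $p \mid R$ this follows from \eqref{eq:sifted}, and for $p \nmid R$ it follows from $p \nmid \gcd(m,n)$. In view of \eqref{eq:G}, we conclude that
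\begin{equation} \label{eq:unitG}
p \mid ky_h \ \Longrightarrow \ p \nmid G_\bt.
\end{equation}
In particular, $\ord_p d$ is odd if $p \mid \sqf_k(s)$ and $p \nmid M$, and such a prime exists by (a). Together with $(L_\infty)$ and the bound $kG_\bt \ll H^8T^6 = H^{12}$, this proves (b).

For (c), we apply Lemma~\ref{lem:criterion} to $d = k^3G_\bt$ and the solutions $(kx_h,k^2y_h)$. At the primes dividing $M$, hypothesis (i) follows from $(L_p)$. Let $p \nmid M$. If $p \mid ky_h$, then \eqref{eq:unitG} gives $\ord_p d = 3\ord_p k < 2\ord_p(k^2y_h)$. If $p \nmid ky_h$, then $2\ord_p(k^2y_h) = 0$. So (i) holds in both cases. Hypothesis (ii) is part of $(L_3)$. Finally, suppose that $\prod_h \alpha_h^{n_h}$ is a cube in $\Q(\sqrt{d})$. Embedding this field in $\Q_{\ell_j}$ as in $(L_{\ell_j})$, we find that $3 \mid n_j$. This gives (iii).
\end{proof}

\subsection{Counting distinct fields}

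Let $\mathcal{S}$ be the set of pairs $(\bt,s)$ with $\bt \in \mathcal{T}$ and $s \in \mathcal{S}_\bt$. Since $T^3 = H^2$, the estimate \eqref{eq:sizeT} and Proposition~\ref{prop:oneform} give $\#\mathcal{S} \gg H^{4-2\epsilon}$. Define
\[ \mathcal{Q} = \#\{ (\bt,\bt',s) : (\bt,s), (\bt',s) \in \mathcal{S}, \ K(\bt,s) = K(\bt',s) \}. \]

\begin{lemma} \label{lem:Q}
We have $\mathcal{Q} \ll H^{4+5\epsilon}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:forms}, the pairs $(\bt,\bt')$ with $\Res(G_\bt,G_{\bt'}) = 0$ contribute $O(T^3H^2) = O(H^4)$. Fix one of the $O(H^4)$ other pairs. The two fields are equal only if $\sqf_{G_\bt}(s)$ and $\sqf_{G_{\bt'}}(s)$ are the same integer $e$. The two forms then have a common zero modulo every prime factor of $e$. So $e$ divides their resultant, which leaves $O(H^\epsilon)$ possibilities. As $|e| \geq H^{2-6\epsilon}$, Lemma~\ref{lem:sieve} shows that each $e$ occurs for $O(H^{4\epsilon})$ values of $s$.
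\end{proof}

By the Cauchy--Schwarz inequality, the number of distinct pairs $(s,K(\bt,s))$ with $(\bt,s) \in \mathcal{S}$ is at least
\[ (\#\mathcal{S})^2/\mathcal{Q} \gg H^{4-9\epsilon}. \]
Given the field $K$, the condition $\sqf_k(s) \mid MD_K$ leaves $O(H^\epsilon)$ possibilities for $\sqf_k(s)$. Each is at least $H^{2-6\epsilon}$, so it occurs for $O(H^{4\epsilon})$ values of $s$ by Lemma~\ref{lem:sieve}. We have thus found $\gg H^{4-14\epsilon}$ real quadratic fields with $r_3(K) \geq 3$ and $D_K \ll H^{12}$. Taking $H$ to be a small multiple of $X^{1/12}$ proves Theorem~\ref{thm:three}. \qed

\section{Proof of Theorem \ref{thm:two}} \label{sec:two}

This section is independent of Sections~\ref{sec:family} and \ref{sec:three}, and it has its own notation.

\subsection{Collinear integral points}

For $\tau,\beta \in \Z[\zeta]$ and $j \in \{0,1,2\}$, put $t = N\tau$, $n = N\beta$, $w_j = \Tr(\zeta^j\tau\beta)$ and
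\[ x_j = 3t^2+w_j, \qquad y_j = 9t^3+n+6tw_j. \]
Since $w_j^3 = \Tr(\tau^3\beta^3)+3tnw_j$, the three points $(x_j,y_j)$ satisfy \eqref{eq:Mordell} with
\[ d = d(\tau,\beta) = n^2+18t^3n-27t^6-4\Tr(\tau^3\beta^3). \]
Write $\tau = \tau_1+\tau_2\zeta$ and $\beta = b_1+b_2\zeta$. For a small constant $\delta>0$, let $\mathcal{B}$ be the set of $(\tau,\beta)$ with
\[ |\tau_1-T^{1/2}|, \ |\tau_2| \leq \delta T^{1/2}, \qquad |b_1|, \ |b_2| \leq \delta T^{3/2}, \]
and
\[ \tau \equiv 1 \bmod 3^5 \cdot 7 \cdot 13, \quad \beta \equiv 80 \bmod 3^5, \quad \beta \equiv 0 \bmod 7, \quad \beta \equiv -\sqrt{-3} \bmod 13. \]
Then $\#\mathcal{B} \asymp T^4$. On $\mathcal{B}$ we have $t \asymp T$, $x_j \ll T^2$, $y_j \ll T^3$ and $-d \asymp T^6$.

\begin{lemma} \label{lem:ranktwo}
Let $(\tau,\beta) \in \mathcal{B}$. Then $\ord_3 d = 4$, $\gcd(d,91) = 1$ and $x_0 \neq x_1$. If $d/81$ is square-free, then $r_3(\Q(\sqrt{-3d})) \geq 2$.
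\end{lemma}

\begin{proof}
For $b \in \Z$ we have $d(1,b) = (b-3)^3(b+1)$. So $d \equiv 77^3 \cdot 81 \bmod 3^5$, while $y_j \equiv 1 \bmod 3$. This gives $\ord_3 d = 4$ and hypothesis (ii) of Lemma~\ref{lem:criterion}. Hypothesis (i) is clear when $d/81$ is square-free.

Modulo $7$ we have $d \equiv 1$ and $y_0 \equiv y_1 \equiv 2$. At the prime where $\sqrt{d} \equiv 1$, both $\alpha_0$ and $\alpha_1$ reduce to $5$, which is not a cube. Modulo $13$ we have $d \equiv 36$, $(x_0,y_0) \equiv (3,12)$ and $(x_1,y_1) \equiv (6,30)$. At the prime where $\sqrt{d} \equiv 6$, the element $\alpha_0 \equiv 9$ is not a cube, whereas $\alpha_1 \equiv 5$ is a cube. So if $\alpha_0^{n_0}\alpha_1^{n_1}$ is a cube, then $3 \mid n_0+n_1$ and $3 \mid n_0$. This is hypothesis (iii).
\end{proof}

Let $\mathcal{B}'$ be the set of $(\tau,\beta) \in \mathcal{B}$ such that $p^2 \nmid d$ for every prime $p \leq T^{5/4}$ other than $3$.

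\begin{lemma} \label{lem:sqfree}
We have $\#\mathcal{B}' \gg T^4$.
\end{lemma}

\begin{proof}
The polynomial $d$ is monic of degree $4$ in $b_1$. Let $\Delta(\tau_1,\tau_2,b_2)$ be its discriminant in this variable. Suppose that $\Delta = 0$, so that $g^2 \mid d$ for a rational polynomial $g$ that is monic of positive degree in $b_1$. Since $d(0,\beta) = (b_1^2-b_1b_2+b_2^2)^2$, this degree is $2$ and $d = g^2$. That contradicts $d(1,0) = -27$. Hence $\Delta \neq 0$.

For a large prime $p$, there are $O(p^2)$ classes $(\tau,\beta)$ modulo $p$ with $p \mid \Delta$ and $p \mid d$. When $p \nmid \Delta$, at most four classes of $b_1$ modulo $p^2$ satisfy $p^2 \mid d$. The condition $p^2 \mid d$ thus has density $O(p^{-2})$. This density is less than $1$ for every $p$, because $d(0,1) = 1$, and $d$ is prime to $91$ on $\mathcal{B}$. So there is $c>0$ such that, for every fixed $P$ and all large $T$, at least $cT^4$ elements of $\mathcal{B}$ satisfy $p^2 \nmid d$ for all $p \leq P$ other than $3$.

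We now count the elements with $p^2 \mid d$ for some $p \in (P,T^{5/4}]$. Those with $p \nmid \Delta$ number
\[ \ll \sum_{P<p \leq T^{5/4}} T^{5/2}\left( T^{3/2}p^{-2}+1 \right) \ll T^4/P + T^{15/4}. \]
Those with $p \mid \Delta$ and $p \leq T^{1/2}$ number $O(T^4/P)$. There are $O(T^{7/2})$ elements at which $\Delta$ vanishes. Finally, a nonzero value of $\Delta$ has $O(1)$ prime factors $p > T^{1/2}$, and each of them divides $d$ for $O(T)$ values of $b_1$. This gives another $O(T^{7/2})$ elements. The lemma follows on taking $P$ large.
\end{proof}

\subsection{Two second moments}

Let $\mathcal{P}$ be the set of points $(x_0,y_0)$ arising from $\mathcal{B}'$.

\begin{proposition} \label{prop:points}
We have $\#\mathcal{P} \gg T^{4-3\epsilon}$.
\end{proposition}

\begin{proof}
For $(x,y) \in \mathcal{P}$, let $\nu(x,y)$ be the number of values of $t$ among the elements of $\mathcal{B}'$ that give this point. Write $\tau\beta = (w_0+z\sqrt{-3})/2$, where $z \ll T^2$ is an integer. Substituting $w_0 = x-3t^2$ and $n = y-6tx+9t^3$ into $4tn = w_0^2+3z^2$, we find
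\begin{equation} \label{eq:slope}
4ty = 3z^2+x^2+18t^2x-27t^4.
\end{equation}
Hence $(x,y,t)$ leaves at most two choices for $\tau\beta$ and $O(T^\epsilon)$ choices for $\tau$. By Lemma~\ref{lem:sqfree}, we get $T^{4-\epsilon} \ll \sum \nu(x,y) \ll T^4$.

Suppose that \eqref{eq:slope} holds for both $(t,z)$ and $(t',z')$, with $t \neq t'$. Eliminating $y$ gives
\[ 3(t'z^2-tz'^2) = (t-t')\left( (x-9tt')^2+27tt'(t-t')^2 \right). \]
The right-hand side is nonzero since $t,t' > 0$. After multiplying by $3t'$, we may apply Lemma~\ref{lem:binary}. Each of the $O(T^4)$ triples $(x,t,t')$ therefore gives $O(T^\epsilon)$ values of $z$, and $z$ determines $y$. Thus $\sum \nu(x,y)^2 \ll T^{4+\epsilon}$, and the Cauchy--Schwarz inequality gives the result.
\end{proof}

Let $\mathcal{D}$ be the set of values $d = y^2-4x^3$ with $(x,y) \in \mathcal{P}$ for which $d/81$ is square-free. Choose a constant $A$ such that $|x_j| \leq AT^2$ on $\mathcal{B}$, and let $\rho(d)$ be the number of integers $|x| \leq AT^2$ for which $4x^3+d$ is a square. For $\epsilon < 1/36$, Lemma~\ref{lem:largesquare} and Proposition~\ref{prop:points} show that
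\begin{equation} \label{eq:first}
\sum_{d \in \mathcal{D}} \rho(d) \gg T^{4-3\epsilon}.
\end{equation}

Every $d \in \mathcal{D}$ has $\rho(d) \geq 2$, because $x_0 \neq x_1$. So the second moment of $\rho$ over $\mathcal{D}$ is controlled by its off-diagonal part. Two solutions of \eqref{eq:Mordell} with $x \neq x'$ satisfy
\[ (y-y')(y+y') = 4(x^3-x'^3) \neq 0, \]
so each pair $(x,x')$ occurs for $O(T^\epsilon)$ values of $d$. Consequently
\begin{equation} \label{eq:second}
\sum_{d \in \mathcal{D}} \rho(d)^2 \leq 2\sum_{d \in \mathcal{D}} \rho(d)(\rho(d)-1) \ll T^{4+\epsilon}.
\end{equation}
From \eqref{eq:first}, \eqref{eq:second} and the Cauchy--Schwarz inequality, we obtain $\#\mathcal{D} \gg T^{4-7\epsilon}$. The fields $\Q(\sqrt{-3d})$ with $d \in \mathcal{D}$ are real and pairwise distinct. They have discriminant $O(T^6)$, and their $3$-rank is at least two by Lemma~\ref{lem:ranktwo}. Taking $T$ to be a small multiple of $X^{1/6}$ proves Theorem~\ref{thm:two}. \qed

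\end{document}
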